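# Constant-roll inflation in Palatini $R^2$ gravity: exact solutions and the viable range of the $\beta$-exponential model

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper examines constant-roll inflation in Palatini $R+R^2$ gravity without truncating the field equations. We reduce the constant-roll problem to one ordinary differential equation and integrate it for minimal coupling. We then prove that the $\beta$-exponential potential with coupling $1+\xi\phi^2$ has no constant-roll solution, for any $\beta>0$, $\xi\ge0$, slope $\lambda\neq0$, $R^2$ coefficient $\alpha>0$ and roll rate $\kappa$. The roll rate is instead fixed by a slow-roll attractor, which we control uniformly in $\alpha$ and use to obtain the leading $\alpha$-dependent correction to the spectral index. At leading order in slow roll, and for all $\lambda$, $\xi$ and $\alpha$, we show that $n_s\le1-2/N$ for $\frac14\le\beta\le\frac12$ and $n_s\le1-(1+\frac1{2\beta})/N$ for $\frac12\le\beta\le1$. For $N=60$, the $1\sigma$ range of the combined Planck, ACT and BAO data is reached if and only if $\beta<1/4$ or $\beta\gtrsim0.67$. This replaces the recently reported window $0.3\lesssim\beta\lesssim0.6$.

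## 1. Introduction

An early stage of accelerated expansion accounts for the flatness of the Universe and for the origin of its structure [1]. Measurements of the cosmic microwave background (CMB) now distinguish between its simplest realizations. BICEP/Keck bounds the tensor-to-scalar ratio by $r<0.036$ [2]. Planck and ACT data, combined with lensing and baryon acoustic oscillations (BAO), give $n_s=0.9743\pm0.0034$ [3].

In the Palatini formulation the connection is independent of the metric, which changes the predictions of non-minimally coupled models [4]. An $R^2$ term then produces a single-field $k$-inflation theory. It lowers $r$ and leaves the scalar spectrum unchanged at leading order in slow roll [5,6]. The size of the accompanying quartic kinetic term and the approach to slow roll were studied in Refs. [5,7,8].

The constant-roll condition $\ddot\phi=\kappa H\dot\phi$ has been used in two ways. Motohashi, Starobinsky and Yokoyama [9] treated it as an equation that determines the potential; see also Refs. [10,11]. Other works insert it into the field equation of a prescribed potential and treat $\kappa$ as adjustable. This was done for $k$-inflation in Ref. [12] and for Palatini $R^2$ gravity in Refs. [13,14].

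The $\beta$-exponential potential was proposed in Ref. [15] and later derived in a braneworld setting [16]. Its slow-roll predictions have been computed with non-minimal coupling in the metric formulation [17,18], and with minimal coupling in Palatini $R^2$ gravity [19]. Related analytic results in the Palatini formulation concern monomial potentials [20,21] and $\xi$-attractors [22].

The closest work to ours is that of Sargın [23], who applied the method of Ref. [13] to the non-minimally coupled $\beta$-exponential model. A numerical scan there gave agreement with ACT for $0.3\lesssim\beta\lesssim0.6$, $\xi\sim10^{-3}$ and $\kappa\simeq0.005$. It remained open whether such trajectories solve the field equations, and what the model predicts outside the scanned region.

We answer both questions analytically. The model has no constant-roll trajectory, and its approximate roll rate is determined by the other parameters. With the correct rate, the reported window lies inside an interval of $\beta$ where no choice of $\lambda$, $\xi$ and $\alpha$ reaches the ACT value.

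The paper is organized as follows. In §2 we put the field equations in first-order form. In §3 we construct the constant-roll solutions and prove a rigidity result for polynomial models. In §4 we exclude constant roll for the $\beta$-exponential potential. These three sections are exact. In §5 we derive the observables in the slow-roll expansion and determine the viable range of $\beta$. We conclude in §6.

## 2. Quadratic $f(R,\phi)$ gravity in the Palatini formalism

With $M_P=1$, the Jordan-frame action is

$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac12f(\phi)R+\frac\alpha4R^2-\frac12(\nabla\phi)^2-V(\phi)\right],\qquad\alpha>0 . \tag{1}
$$

The curvature terms are equivalent to $\frac12\Omega R-(\Omega-f)^2/4\alpha$ with an auxiliary field $\Omega$. Rescaling the metric by $\Omega$ gives Einstein gravity with the scalar Lagrangian

$$
\frac X\Omega-\frac{V+(\Omega-f)^2/4\alpha}{\Omega^2},\qquad X=-\tfrac12(\nabla\phi)^2 .
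$$

This is stationary at $\Omega=(f^2+4\alpha V)/(f+2\alpha X)$, where it equals

$$
\mathcal L=\frac{fX+\alpha X^2-V}{S},\qquad S=f^2+w,\qquad w=4\alpha V . \tag{2}
$$

The coefficient of $X^2$ agrees with Refs. [5,13] and is half of the one printed in Ref. [23]. Physical trajectories lie where $f>0$ and $S>0$.

In a flat FLRW background the Einstein equations are

$$
3H^2=\frac{fX+3\alpha X^2+V}{S},\qquad \dot H=-\frac{X(f+2\alpha X)}{S}.
$$

They imply the scalar equation wherever $\dot\phi\neq0$. There we use $\phi$ as the independent variable, denote $d/d\phi$ by a prime, and define

$$
v=\sqrt{3\alpha}\,\dot\phi,\qquad T=\sqrt{12\alpha}\,H,\qquad g=f+\frac{v^2}3,\qquad Q=\frac gS . \tag{3}
$$

The Friedmann equation takes the two equivalent forms

$$
T^2S=w+\frac23fv^2+\frac13v^4,\qquad 1-T^2=Q\,(f-v^2). \tag{4}
$$

The equation for $\dot H$ and the definition $\kappa=\ddot\phi/H\dot\phi$ become

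$$
T'=-Qv,\qquad v'=\frac\kappa2T . \tag{5}
$$

So far $\kappa$ may depend on time. Differentiating (4) gives the scalar equation

$$
(1-T^2)S'=2\Big(f-\frac{v^2}3\Big)f'-\frac23vT\big[(\kappa+3)f+(\kappa+1)v^2\big]. \tag{6}
$$

The sound speed satisfies $c_s^2=g/(f+v^2)>1/3$, and in terms of it (6) reads

$$
g\,(f-v^2)\Big[\ln\frac S{f^2}\Big]'=\frac23v(f+v^2)\Big[\frac{f'}fv-(\kappa+3c_s^2)T\Big]. \tag{7}
$$

## 3. Exact constant-roll $k$-inflation dynamics

By a constant-roll solution we mean a solution with $\dot\phi\ne0$ and constant $\kappa$ on some open time interval, however short. Eliminating $Q$ between (4) and (5) removes the potential:

$$
(f-v^2)\,T'=-v\,(1-T^2),\qquad v'=\frac\kappa2T . \tag{8}
$$

Conversely, a solution of (8) solves all the field equations for the potential

$$
4\alpha V=\frac{(f+v^2/3)(f-v^2)}{1-T^2}-f^2 \tag{9}
$$

on any interval where the first term is finite and positive. Equations (8) and (9) therefore generate all constant-roll models.

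For $f=1$ and $\kappa\neq0$, equation (8) gives $[\ln|1-T^2|]'=(2/\kappa)(v^2)'/(1-v^2)$. The general solution is then, with $v\propto a^\kappa$ and a constant $C_0\neq0$,

$$
1-T^2=C_0|1-v^2|^{-2/\kappa},\qquad
1+4\alpha V=\frac{(1+v^2/3)(1-v^2)}{C_0|1-v^2|^{-2/\kappa}},\qquad
\phi=\frac2\kappa\int\frac{dv}T . \tag{10}
$$

For $f=1$ and $\kappa=0$, $v$ is constant and $(1+T)/(1-T)\propto e^{-2v\phi/(1-v^2)}$. As $\alpha\to0$, the minimally coupled equation reduces to $v''=-\kappa v/2$, which gives the potentials of Ref. [9].

For a prescribed potential the system is overdetermined, and this has a general consequence.

*Let $f$ and $V$ be polynomials with no common complex zero, and let $V/f^2$ be non-constant. Then a constant-roll solution can exist only for $\kappa\in\{0,-1,-\frac23\}$.*

We prove this by a singularity analysis of the classical Painlevé type [24]. Assume $\kappa\neq0$. Isolate the term linear in $T$ in (6), square it, and eliminate $T^2$ with (4). The result is a polynomial equation for $v$ whose coefficients are rational in $\phi$. Its $v$-independent term is $f^4([\ln(S/f^2)]')^2\not\equiv0$, so $v$ is an algebraic function of $\phi$.

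Equations (4)–(8) hold on every complex branch of this function. At any finite point $\phi_1$, each branch has a Puiseux expansion in $\delta=\phi-\phi_1$. Let $m\ge0$ be the order of vanishing of $S$ there. If $m>0$ then $f(\phi_1)\neq0$, because $f$ and $V$ have no common zero. There are three cases.

*(i) $v$ is unbounded.* Write $v\sim c\,\delta^\nu$ with $\nu<0$. The leading terms of (8) give

$$
\kappa=\frac{2\nu}{1-\nu}. \tag{11}
$$

Those of (4) give $2\nu-2+m=4\nu$. Hence $(m,\nu,\kappa)$ is either $(0,-1,-1)$ or $(1,-\frac12,-\frac23)$.

*(ii) $v$ is bounded and $T$ is not.* Then $v=v_1+c\,\delta^\nu+\dots$ with $0<\nu<1$. Equation (4) forces $m>0$, so $f(\phi_1)\neq0$. Since $T'\sim\delta^{\nu-2}$ dominates $T^2\sim\delta^{2\nu-2}$, equation (8) requires $v_1^2=f(\phi_1)$. Then $S=g(f-v^2)/(1-T^2)$ vanishes to the non-integer order $2-\nu$, which is impossible.

*(iii) Both are bounded.* If $m=0$, the system (5) is holomorphic at the limit point, so $v$ is holomorphic and $Q$ is finite. If $m>0$, equation (4) gives $g(f-v^2)=0$ at $\phi_1$. The option $v^2=f$ would make $T'=-vg/S$ diverge at least as $1/\delta$, which is incompatible with bounded $T$. Thus $g=0$ and $f-v^2=4f\neq0$. Now (8) is holomorphic, so again $v$ is holomorphic and $Q=(1-T^2)/(f-v^2)$ is finite.

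If $\kappa\notin\{-1,-\frac23\}$, only case (iii) occurs. An algebraic function with no finite singularity is a polynomial, so $v$ and $Q$ are non-zero polynomials. But (5) gives

$$
v''=-\frac\kappa2\,Qv , \tag{12}
$$

whose right side has higher degree than its left side. This proves the statement.

The result covers the quartic models of Ref. [13], where $\kappa\simeq0.02$ was used. Exceptional solutions do exist in other models. For example, $f=\phi^2/4$, $w=A^2/12$, $v=A/\phi$ and $T=2A/\phi^2$ satisfy (4) and (5) with $\kappa=-1$.

## 4. The $\beta$-exponential model

The model of Ref. [23] has $f=1+\xi\phi^2$ and

$$
V=V_0(1-\beta\lambda\phi)^{1/\beta}=V_0\Big(\frac x{\phi_0}\Big)^p,\qquad p=\frac1\beta,\quad\phi_0=\frac1{\beta\lambda},\quad x=\phi_0-\phi>0 . \tag{13}
$$

We assume $V_0>0$, $\beta>0$ and $\xi\ge0$ throughout. The reflection $\phi\to-\phi$ allows us to take $\lambda>0$, so that $\phi_0>0$.

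*This model has no constant-roll solution, for any values of its parameters and any real $\kappa$.*

Suppose that one exists. By §3 it suffices to treat non-integer $p$, and the three exceptional values of $\kappa$ for integer $p$. The continuations used below are mathematical devices and need not describe physical motion.

**Non-integer $p$.** We continue the solution along the real axis towards $\phi_0$, which preserves (4)–(6) by analyticity. Since $S\ge1$, equation (4) gives $|v'|\le\text{const}\,(1+v^2)$. Thus $\arctan v$ is Lipschitz, and the continuation can fail only through $|v|\to\infty$. In that regime $y=1/v$ and $z=T/v^2$ obey

$$
\begin{gathered}
y'=-\frac\kappa2z,\qquad Sz^2=\frac13+\frac23fy^2+wy^4,\\
Sz'=-\frac{1+\kappa}{3y}-\Big(1+\frac{2\kappa}3\Big)fy-\kappa wy^3 .
\end{gathered}\tag{14}
$$

As $y\to0$, $z$ has a finite non-zero limit, so $y$ vanishes linearly. Then $z'$ is integrable only if $\kappa=-1$. In that case (14) is regular and the solution passes through the pole. The solution therefore reaches $\phi_0$, with a finite limit either for $(v,T)$ or, when $\kappa=-1$, for $(y,z)$.

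Let $j=\lfloor p\rfloor$. The function $w$ is of class $C^j$ up to $\phi_0$, so (5) or (14) makes the corresponding pair of class $C^{j+1}$ there. We now select a function according to the limiting values:

- If $v$ is finite and $T^2\neq1$, take $(1-T^2)w$. It is $C^{j+1}$ by (4).
- If $v$ is finite and $T^2=1$, take $(1-T^2)w'$. It is $C^{j+1}$ by (6). Here $v^2=f$, so $T'\ne0$ and $1-T^2$ has a simple zero.
- If $y=0$, take $(z^2-y^4)w$. It is $C^{j+1}$ by the second equation in (14).

In each case the selected function behaves as a non-zero multiple of $x^p$ with $j<p<j+1$. This contradicts Taylor's theorem.

**Integer $p$ and $\kappa=0$.** Now $v$ is a non-zero constant. Equations (4) and (6) make $T$ a real rational function, which is non-constant by (5). By (8), the rational function $M=(1+T)/(1-T)$ satisfies

$$
\frac{M'}M=-\frac{2v}{f-v^2}.
$$

The logarithmic derivative of a rational function decays at infinity and has only simple poles, with integer residues. Hence $\xi>0$ and $M\propto[(\phi-\phi_1)/(\phi+\phi_1)]^n$, where $\pm\phi_1$ are the two simple zeros of $f-v^2$.

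The function $1-T^2=4M/(1+M)^2$ vanishes to order $|n|$ at these points, while (4) allows at most a simple zero. So $|n|=1$, and $T$ is a Möbius function. It follows that $S=-vg/T'\propto g\,\ell^2$, with $\ell$ a real polynomial of degree at most one.

Since $\deg S\ge4$, we have $\ell=\phi-\phi_2$ and $\deg S=4$. Then $w(\phi_2)=-f(\phi_2)^2<0$, so $p$ is $1$ or $3$. Equation (4) now gives $T\to0$ at infinity, so $T=c/(\phi-\phi_2)$. The points $\phi_2\pm c$, where $T^2=1$, must be $\pm\phi_1$, and hence $\phi_2=0$. This makes $S$ and $w$ even, although $w$ has odd degree.

**Integer $p$ and $\kappa\in\{-1,-\frac23\}$.** At a singular point of type (i), the first two equations in (14) give

$$
y'=\pm\frac\kappa2\,S^{-1/2}\Big(\frac13+\frac23fy^2+wy^4\Big)^{1/2}.
$$

For $\kappa=-1$, where $m=0$, the solution $y$ is holomorphic in $\delta$. For $\kappa=-\frac23$, where $m=1$, it is an odd holomorphic function of $\delta^{1/2}$. Hence $v^2$ and $Q$ are real rational functions, and for $\kappa=-1$ so is $v$.

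By (12), $Q$ has a double pole at each singular point, and by (iii) it has no other poles. At a zero of $Q$ we have $T^2=1$. If $f\neq v^2$ there, uniqueness for (8) would give $T\equiv\pm1$ and $Q\equiv0$. So $f=v^2$, and (iii) shows that $S\neq0$. Then $g=0$, which means $f=v=0$, and the zero of $Q$ is simple. The two zeros of $f$ are complex conjugates, so

$$
Q=\text{const}\cdot\frac{f^{\,e}}{B^2},\qquad e\in\{0,1\}. \tag{15}
$$

Here $B$ is a polynomial whose $n$ simple zeros are the singular points, and $e=0$ if $\xi=0$. Let $v\sim c\,\phi^\nu$ at infinity. Every $\nu\neq1$ can be excluded directly:

- If $\nu>1$, equation (11) holds again and gives $\kappa<-2$.
- If $\nu=0$, then $T\to0$ and (12) gives $Q=O(\phi^{-3})$. This contradicts the second form of (4).
- If $\nu<1$ and $\nu\ne0$, then $Q\sim\phi^{-2}$, so $n=e+1$.
  - For $e=1$, the numerator of $v^2$ is divisible by $f^2$. Counting degrees gives $\nu\ge1$ when $\kappa=-\frac23$, and an integer $\nu\ge0$ when $\kappa=-1$. Both are contradictions.
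  - For $e=0$, (12) is an Euler equation about the single singular point, with exponents $(-1,2)$ or $(-\frac12,\frac32)$. Since $\nu<1$, $v$ is the pure decaying power. Then $T^2=Qv^2$, and (4) gives $f=1/Q\propto\delta^2$, which is false.

It remains to consider $\nu=1$. Here (12) gives $Q=O(\phi^{-4})$, so $T^2\to1$ and $c^2=\kappa^2/4$. For $\xi=0$ this contradicts the first relation in (10), because $\kappa<0$. For $\xi>0$, equation (15) shows that $S=g/Q$ has even degree at least $6$. Thus $p\ge6$ is even, $S>0$ on the real axis, and $v$ and $T$ are real there.

The function $v$ is finite at $\phi_0$. Indeed, a singularity requires $S=0$ when $\kappa=-\frac23$. When $\kappa=-1$ it requires $S'=0$, by the $\delta^{-4}$ term of (6), whereas $S'(\phi_0)=2ff'>0$. Also $v(\phi_0)\ne0$, since otherwise (4) gives $T(\phi_0)=0$ and (5) gives $v\equiv0$.

The left side of (7) vanishes at $\phi_0$, while $f'>0$ and $\kappa+3c_s^2>0$ there. Therefore $vT>0$ at $\phi_0$. As long as $vT>0$, the relation $(v^2)'=\kappa vT$ makes $v^2$ decrease, so no pole is met. Since $v^2$ grows at infinity, $vT$ must vanish at some $\phi>\phi_0$.

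At that point $T\neq0$ by (4). Hence $v=0$, and (7) requires $(V/f^2)'=0$. However, for all $\phi>\phi_0$,

$$
\Big[\ln\frac V{f^2}\Big]'=\frac p{\phi-\phi_0}-\frac{4\xi\phi}f>\frac{p-4}\phi>0 .
$$

This contradiction completes the proof.

## 5. Inflationary predictions

The roll rate may still vary slowly over a few e-folds. We now show that its value is then fixed by the model, and we compute the observables.

Define $d\chi=d\phi/\sqrt f$ and $W=V/f^2$. In terms of $\chi$, the Lagrangian (2) keeps its form with $f\to1$ and $V\to W$. Let the field roll towards increasing $\chi$, and set

$$
s=-\frac{W_\chi}W,\quad\bar\epsilon=\frac{s^2}2,\quad\sigma=s_\chi,\quad h=12\alpha H^2,\quad b=\frac{\dot\chi}{sH},\quad E=b^2\bar\epsilon,\quad u=\frac{v^2}f=\frac{hE}2 .
$$

We work in the region $h<1$, which the trajectory cannot leave because $H$ decreases. With $Z=1-E/3-uE/6$ and $\epsilon=-\dot H/H^2$, equations (4)–(6) become

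$$
4\alpha W(1-h)=hZ,\qquad\epsilon=\frac{E(1-h)}{1-u},\qquad 3Z=b\Big[(1+u)\frac{\ddot\chi}{H\dot\chi}+3+u\Big]. \tag{16}
$$

Using $\dot\chi=bsH$ and $\mathcal N=\ln a$, the last of these is

$$
\frac{db}{d\mathcal N}=-\sigma b^2+\epsilon b+\frac{3(1-b)-E-u(b+E/2)}{1+u}. \tag{17}
$$

This equation is exact, and $\alpha$ enters it only through the bounded quantity $h$.

Suppose that $\bar\epsilon,|\sigma|\le\eta\le1/20$. At $b=1-\eta$ we have $E\le\eta$ and $u\le\eta/2$, so the right side of (17) is at least $(-1+1.46)\eta>0$. At $b=1+\eta/2$ we have $\epsilon\le E\le1.06\eta$ and $u<0.027$. Hence $\epsilon b-E/(1+u)\le0.06\eta$, and the right side is at most $(1.06+0.06-1.46)\eta<0$. The strip $1-\eta\le b\le1+\eta/2$ thus traps the trajectory for every $\alpha$.

Inside the strip, (17) reads $db/d\mathcal N=-3(b-1+\sigma/3+h\bar\epsilon/2)+O(\eta^2)$. With the usual slow-roll ordering $s\,\sigma_\chi=O(\eta^2)$, transients decay as $a^{-3}$ and leave

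$$
b=1-\frac\sigma3-\frac{h\bar\epsilon}2+O(\eta^2), \tag{18}
$$

uniformly in $\alpha$. Since $\dot\phi=\sqrt f\,bsH$, the roll rate at leading order is

$$
\kappa=\sigma-(1-h)\bar\epsilon+\frac12\frac{d\ln f}{d\mathcal N},\qquad h\simeq\frac{4\alpha W}{1+4\alpha W}. \tag{19}
$$

It is a definite function of the field and cannot be chosen independently.

For the scalar spectrum we use the standard result [25,26]

$$
P_S=\frac{H^2}{8\pi^2\epsilon c_s}\Big[1-2(C+1)\epsilon-C\frac{d\ln\epsilon}{d\mathcal N}\Big]_{c_sk=aH},\qquad C=\gamma_E+\ln2-2 .
$$

We have omitted a term proportional to $d\ln c_s/d\mathcal N$, which is of second order here. Equation (16) gives $H^2/\epsilon=W(1-u)/3ZE$. To the required order, $c_s=1-h\bar\epsilon/6$ and $d\ln\epsilon/d\mathcal N=2\sigma+2h\bar\epsilon$. Inserting (18), we find

$$
\begin{aligned}
P_S&=\frac W{24\pi^2\bar\epsilon}\Big[1-\Big(2C+\frac53\Big)\bar\epsilon-\Big(2C-\frac23\Big)\sigma+\frac83h\bar\epsilon\Big],\\
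\frac{d\chi}{d\ln k}&=s\Big[1+\bar\epsilon-\frac\sigma3-\frac32h\bar\epsilon\Big].
\end{aligned}\tag{20}
$$

The tensor-to-scalar ratio is $r=16\epsilon c_s$ [25], four times the expression used in Refs. [13,23]. At leading order we recover the result of Ref. [5]:

$$
1-n_s=2\bar\epsilon+2\sigma,\qquad\frac1r=\frac1{16\bar\epsilon}+6\pi^2\alpha P_S . \tag{21}
$$

At the next order, we differentiate (20) using $d(h\bar\epsilon)/d\mathcal N=2h\bar\epsilon[\sigma-(1-h)\bar\epsilon]$. At a fixed field value at horizon crossing, this gives

$$
n_s(\alpha)-n_s(0)=\frac{h\bar\epsilon}3\big[25\sigma+(16h-7)\bar\epsilon\big]+O(\eta^3). \tag{22}
$$

This holds for any $f$ and $V$. For $\sigma\ge0$ the correction is smaller in magnitude than $(1-n_s)^2$, however large $\alpha$ is.

Equation (22) can be checked for constant $s$. As $h\to1$, equation (16) gives $s(1-\psi^2/4)=\psi$ for $\psi=\dot\chi/H$, together with $\epsilon\propto a^{s\psi}$. The mode equation is then of Bessel type and yields $1-n_s=s\psi=2(\sqrt{1+s^2}-1)$. At $\alpha=0$, power-law inflation gives $1-n_s=s^2/(1-s^2/2)$. The two values of $n_s$ differ by $3\bar\epsilon^2+O(\bar\epsilon^3)$, as (22) predicts.

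We now apply (21) to the potential (13). We consider trajectories that roll to the zero of $V$. Inflation ends on them for every $\alpha$, since $\epsilon>2$ when $V=0$. We have $s=\Pi/(x\sqrt f)$, and the leading-order number of remaining e-folds is

$$
N=\int_0^x\frac{\tilde x\,d\tilde x}{\Pi(\tilde x)},\qquad
\Pi=pf+4\xi\phi x=p(1+\xi\phi_0^2)-2(p-2)\xi\phi_0x+(p-4)\xi x^2 , \tag{23}
$$

with $\Pi>0$ along the trajectory. Define $\Delta=N(1-n_s)$. For $\xi=0$ it has the familiar value $\Delta=1+p/2$.

For $\xi>0$, introduce at horizon crossing

$$
K=\frac f{\xi x^2}>\mu^2,\qquad\mu=\frac\phi x,\qquad1+\mu=\frac{\phi_0}x>0 .
$$

Direct differentiation gives

$$
s^2=\xi\,\frac{(pK+4\mu)^2}K,\qquad\sigma=\xi\Big[p(K+\mu)+4-\frac{4\mu^2}K\Big].
$$

In particular $\sigma>0$ for $p\le4$, because $pK+4\mu>0$. Equation (21) becomes

$$
1-n_s=\xi F,\qquad F=p(p+2)K+10p\mu+\frac{8\mu^2}K+8 . \tag{24}
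$$

To bound $N$, put $\tilde x=\tau x$ in (23). Then $\xi N=\int_0^1\tau\,d\tau/q(\tau)$, where

$$
q(\tau)=p\big[K+2\mu(1-\tau)+(1-\tau)^2\big]+4\tau(\mu+1-\tau)>0 .
$$

The Cauchy–Schwarz inequality gives

$$
\xi N\ge\frac1{2J},\qquad J=2\int_0^1\tau q\,d\tau=pK+\frac{(p+4)(4\mu+1)}6>0 . \tag{25}
$$

The following two identities are verified by expansion:

$$
F-(p+2)J=\frac{8\mu^2}K+\frac{(2-p)(12-p)}2+\frac23(p-1)(8-p)(1+\mu), \tag{26}
$$

$$
F-4J=\frac2K\big[2\mu+(p-2)K\big]^2+(p-2)(4-p)K+\frac23(8-p)(1+\mu). \tag{27}
$$

Every term on the right of (26) is non-negative for $1\le p\le2$. The same is true of (27) for $2\le p\le4$. In these ranges $F>0$, so $\Delta\ge F/2J$. For all $\lambda$, $\xi$ and $\alpha$ we therefore obtain

$$
\boxed{\;n_s\le1-\frac2N\quad\Big(\tfrac14\le\beta\le\tfrac12\Big),\qquad
n_s\le1-\frac1N\Big(1+\frac1{2\beta}\Big)\quad\Big(\tfrac12\le\beta\le1\Big).\;} \tag{28}
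$$

The second bound is attained at $\xi=0$.

There is also a converse. Both $\Delta$ and $\xi N$ depend only on $p$, $\sqrt\xi\,\phi_0$ and $\sqrt\xi\,x$. Any attainable $\Delta$ is therefore attainable at any prescribed $N$, by rescaling $\xi$ and $\lambda$. Moreover, $\Delta\to1+p/2$ as $x\to0$.

For $p<4$, the polynomial $\Pi$ has a simple positive root. There $N\to\infty$ while $1-n_s\to2\sigma>0$. So $\Delta$ takes every value above $1+p/2$.

For $p>4$, the polynomial $\Pi$ has a double root $x_c>0$ when $4\xi\phi_0^2=p(p-4)$. Just beyond it, $s\propto(x-x_c)^2$ and $\sigma\propto-(x-x_c)$, so $n_s>1$. Fix such a point and lower $\xi\phi_0^2$ slightly. Then $\Pi$ is positive everywhere, $N$ is finite, and $\Delta<0$ at that point. By continuity, $\Delta$ takes every value between $0$ and $1+p/2$.

Combining these facts with (28) gives a necessary and sufficient condition.

*At leading order in slow roll, a tilt with $\frac32\le N(1-n_s)<2$ is realized by the model if and only if*

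$$
\beta<\frac14\qquad\text{or}\qquad\beta\ge\frac1{2\,[N(1-n_s)-1]} . \tag{29}
$$

The amplitude and the tensor bound add no restriction on $\beta$. The value $P_S=2.1\times10^{-9}$ fixes $V_0$, and (21) gives $r<0.036$ whenever $\alpha\ge2.3\times10^8$. For $N=60$, as in Ref. [23], the measurement of Ref. [3] translates as follows.

| Value of $n_s$ | $N(1-n_s)$ | Values of $\beta$ that reach it |
|---|---|---|
| $0.9743$ (central) | $1.542$ | $\beta<1/4$ or $\beta\gtrsim0.92$ |
| $0.9709$ (lower $1\sigma$ edge) | $1.746$ | $\beta<1/4$ or $\beta\gtrsim0.67$ |
| $0.9675$ (lower $2\sigma$ edge) | $1.950$ | $\beta<1/4$ or $\beta\gtrsim0.53$ |

The whole window $0.3\le\beta\le0.6$ misses the $1\sigma$ range, and a smaller $N$ only tightens (28).

The upper branch contains the linear potential of Ref. [21]. As an example on the lower branch, take $\beta=2/9$, $\xi=0.02$ and the limit $\sqrt\xi\,\phi_0\to0$. At $N=60$, equation (23) gives $\xi x^2=9(e^{1.2}-1)$, so $K=1.0479$ and $\mu=-1$. Then $n_s=0.9743$, and $\alpha=10^9$ gives $r=0.007$.

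The benchmark of Ref. [23] is $\beta=\frac12$, $\lambda=0.07$ and $\xi=0.0011$. In this case (23) gives $\xi x^2=(1+\xi\phi_0^2)(1-e^{-4\xi N})$. At $N=60$ we find

$$
x=20.01,\qquad\bar\epsilon=0.0098,\qquad\sigma=0.0104,\qquad n_s=0.9595,\qquad\kappa=0.0019+0.0098\,h .
$$

Equations (19) and (21) can be combined into

$$
1-n_s=2\kappa+(4-2h)\bar\epsilon-\frac{d\ln f}{d\mathcal N}. \tag{30}
$$

A strongly suppressed $r$ requires $h\simeq1$, where the true roll rate is $0.0117$. Inserting $\kappa=0.005$ instead raises $n_s$ by $0.013$. This accounts for the value $n_s\approx0.972$ reported in Ref. [23].

The exact constant-roll potentials (10) do not raise the tilt either, if inflation runs to its natural end. Let $N$ count the e-folds left before $H$ reaches zero, and suppose that $u\ll1$ throughout. Then (10) gives $\Lambda\equiv-\ln(1-h)=(2u/\kappa)(e^{2\kappa N}-1)$. With $\bar\epsilon\simeq2u/h$, equation (30) yields

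$$
1-n_s=2\kappa+4u\coth\frac\Lambda2\;\ge\;2\kappa+\frac{8u}\Lambda=2\kappa\coth(\kappa N)\;\ge\;\frac2N .
$$

Finally, for $\beta\ge\frac14$ the sound speed obeys $1-c_s^2\simeq h\bar\epsilon/3\le(1-n_s)/6$. The bispectrum is therefore of ordinary slow-roll size [27]. By (19), it contains no independent roll parameter.

## 6. Summary and Conclusions

We have obtained the general constant-roll models of Palatini $R+R^2$ gravity, with an explicit solution for minimal coupling. Polynomial models with coprime $f$ and $V$ and non-constant $V/f^2$ allow only $\kappa=0$, $-1$ or $-\frac23$. The $\beta$-exponential model allows no value at all. These statements are exact.

The actual evolution follows a slow-roll attractor whose accuracy does not degrade as $\alpha$ grows. It fixes the roll rate through (19) and gives the leading dependence of $n_s$ on $\alpha$ through (22). For the $\beta$-exponential model it leads to the bounds (28) and the criterion (29), which cover all $\lambda$, $\xi\ge0$ and $\alpha>0$ without a numerical scan.

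The bounds and the criterion hold at leading order in slow roll. We estimate that subleading terms, including the shift in the e-fold count near the end of inflation, move $n_s$ by $O(\ln N/N^2)\sim10^{-3}$. The numerical thresholds in the table carry the corresponding uncertainty. We have not treated $\xi<0$ or $\beta<0$, nor the spectra of trajectories that run away from the zero of the potential. The observational verdict also depends on the BAO data: the CMB-only value $n_s=0.9682\pm0.0032$ [28] is compatible with $1-2/N$ at $N=60$. If the higher tilt is confirmed, the model requires either $\beta<1/4$ with a non-minimal coupling or $\beta\gtrsim0.7$.
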